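\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ltoi}{{\Lambda\nearrow\bZ^d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\bf\Large Large Deviations in Quantum Lattice Systems:\\
\smallskip
A Finite-Dimensional Proof}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Lenci and Rey-Bellet on the moment
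generating function of macroscopic observables, for quantum spins and lattice
fermions, at high temperature and in dimension one. It uses Gronwall's lemma
and two standard trace inequalities. We also correct the high-temperature
threshold in the original statement and show that the corrected value is
optimal.
\end{abstract}

\section{Introduction and statement of the results}

For a classical Gibbs measure, switching off the interaction across the
boundary of a cube changes all probabilities by a factor that is
subexponential in the volume. Much of the large deviation theory of lattice
systems rests on this fact. Its quantum analog is delicate, because the matrix
exponential is not monotone, and it can fail even for nearest-neighbor
interactions in dimension two \cite{Pe,We}. Early quantum results dealt with
the density of ideal gases \cite{LLS} and with one-site observables at high
temperature \cite{NR}. General observables were treated by Lenci and
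Rey-Bellet \cite{LRB}, whose main theorem is the subject of this paper.

A typical system to which it applies is the Hubbard model, with inverse
temperature $\beta$ and chemical potential $\mu$ absorbed in the Hamiltonian:
\[
H_\Lambda=-\beta\sum_{\substack{x,y\in\Lambda\\|x-y|=1}}
\sum_{\sigma=\uparrow,\downarrow}c^*_{x,\sigma}c_{y,\sigma}
+\beta U\sum_{x\in\Lambda}n_{x,\uparrow}n_{x,\downarrow}
-\beta\mu\sum_{x\in\Lambda}(n_{x,\uparrow}+n_{x,\downarrow}).
\]
Let $\omega$ be an equilibrium state of the infinite system, and let
$K_\Lambda$ be the sum of the translates, inside a cube $\Lambda\subset\bZ^d$,
of a local observable. In general $K_\Lambda$ does not commute with
$H_\Lambda$. The problem is to show that
\[
f(\alpha)=\lim_\ltoi\frac1{|\Lambda|}\log\omega(e^{\alpha K_\Lambda})
\]
exists. The G\"artner--Ellis theorem \cite{DZ} then gives large deviation
upper bounds for $|\Lambda|^{-1}K_\Lambda$. There are two regimes.

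\medskip\noindent
{\bf Dimension one.} The limit exists for all $\alpha$, $\beta$ and $\mu$.

\medskip\noindent
{\bf High temperature.} In any dimension, the limit exists for small $\beta$,
all $\mu$, and $\alpha$ in an explicit interval around $0$. For one-site
observables every $\alpha$ is allowed.

\medskip
In both regimes $\omega$ may be replaced by the Gibbs state of $H_\Lambda$
without changing the limit.

The proof in \cite{LRB} relies on two analyticity theorems for the dynamics,
due to Ruelle at high temperature and to Araki \cite{Ar} in dimension one. It
passes to infinite volume either by the Gibbs condition and the perturbation
theory of KMS states, or by uniqueness theorems. Later work isolated the role
of order inequalities between states, which go back to \cite{Ar,AI}. Hiai,
Mosonyi and Ogawa \cite{HMO} deduce the existence of $f$ for spin chains from
such inequalities. Ogata and Rey-Bellet \cite{OR} deduce full large deviation
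principles in several cases, including the one-dimensional one first settled
in \cite{Og}. Jak\v si\'c, Pillet and Tauber \cite{JPT} establish the relevant
comparison of states, called the weak Gibbs property, in both regimes. In
these papers the inequalities themselves still come from the analyticity
theorems and the theory of KMS states.

We keep the two-step plan of \cite{LRB} and, like \cite{HMO,OR}, work with
order inequalities. The simplification lies in how they are proved.
\begin{enumerate}
\item Both analyticity theorems are replaced by one application of Gronwall's
lemma to a function on subsets of the lattice (Lemma~\ref{matrix}). The two
regimes differ only in how the size of a subset is measured. There is no
series to sum and no counting of nested commutators, in contrast with
\cite{Ar} and with more recent treatments such as \cite{AD,BCP}.
\item The infinite-volume state is controlled directly from the variational
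principle, by testing it on many translates of one observable
(Theorem~\ref{compare}). Infinite-volume dynamics, modular theory and
uniqueness are not needed.
\end{enumerate}
The first argument borrows the indexing by supports from Lieb--Robinson bounds
\cite{LiRo}, and the form of its hypothesis from Lyapunov criteria for
non-explosion of Markov processes \cite{MT}. The second is in the spirit of
the classical proofs that equilibrium measures are Gibbsian \cite{LaRu,PS}.

One point in the statement needs correction. The high-temperature threshold is
printed in \cite{LRB} as $4/\lambda$, where $\lambda$ is the parameter of the
interaction norm, and with this value the theorem is false for small
$\lambda$. We prove it with the threshold $\lambda e^\lambda$, which includes
the printed statement for every $\lambda$ for which that statement is true.
See Remark~\ref{constants} and Section~\ref{sharp}.

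\section{Quantum lattice systems}

\subsection{Observable algebras}

Let $X\subset\bZ^d$ be finite. For spins, $\calO_X$ is the tensor product over
$x\in X$ of copies of a full matrix algebra. For fermions, $\calO_X$ is the
even part of the CAR algebra $\calF_X$, with finitely many modes per site. The
algebras $\calO_X$ increase with $X$, starting from
$\calO_\emptyset=\bC\one$. They generate a $C^*$-algebra $\calO$ on which
$\bZ^d$ acts by translations. We write $\tr$ for the normalized trace, which
is translation invariant. If $X\cap Y=\emptyset$, then
\begin{equation}\label{local}
AB=BA,\qquad \tr(AB)=\tr(A)\tr(B)\qquad(A\in\calO_X,\ B\in\calO_Y).
\end{equation}
(For fermions, $B$ commutes with the full matrix algebra $\calF_X$, so
$A\mapsto\tr(AB)$ is tracial on $\calF_X$ and is therefore a multiple of
$\tr$.) From now on we need not distinguish between spins and fermions.

\subsection{Interactions and macroscopic observables}

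An interaction $\Phi$ is a translation covariant family of self-adjoint
elements $\phi_X\in\calO_X$, indexed by the nonempty finite sets. For
$\lambda\ge0$ put
\[
\|\Phi\|_\lambda=\sum_{X\ni0}\|\phi_X\|\,e^{\lambda|X|},
\]
and let $\calB_\lambda$ be the space on which this norm is finite. All our
interactions lie in $\calB_0$. We say that $\Phi$ has finite range if, for
some integer $R$, $\phi_X=0$ when $\diam X>R$. It is one-site if $\phi_X=0$
when $|X|>1$. The Hamiltonians of $\Phi$, and the macroscopic observable
defined by a second interaction $\Psi=\{\psi_X\}$, are
\[
H_V=\sum_{X\subset V}\phi_X,\qquad K_V=\sum_{X\subset V}\psi_X
\qquad(V\text{ finite}).
\]
Thus $\|H_V\|\le|V|\,\|\Phi\|_0$ and $\|K_V\|\le|V|\,\|\Psi\|_0$.
Thermodynamic limits are taken along arbitrary increasing sequences of cubes.

\subsection{Gibbs-KMS states}

The Gibbs state in $V$ is $\omega_V(A)=\tr(Ae^{-H_V})/\tr(e^{-H_V})$. For a
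state $\omega$ on $\calO$, let $\rho_V\in\calO_V$ be the density of
$\omega|_{\calO_V}$ with respect to $\tr$. Its entropy and its excess free
energy are
\[
S_V(\omega)=-\tr(\rho_V\log\rho_V),\qquad
\delta_V(\omega)=\log\tr(e^{-H_V})+\omega(H_V)-S_V(\omega).
\]
As in \cite{LRB}, $\Omega_I^{(\Phi)}$ is the set of translation invariant
states that attain the supremum in the variational principle: mean entropy
minus mean energy equals the pressure
$P(\Phi)=\lim|V|^{-1}\log\tr(e^{-H_V})$. In other words,
\begin{equation}\label{equil}
\lim_{V\nearrow\bZ^d}\frac{\delta_V(\omega)}{|V|}=0.
\end{equation}
For $\Phi\in\calB_\lambda$ with $\lambda>0$, these are the translation
invariant KMS states \cite{BR,AM}, but we use only \eqref{equil}.

We need two trace inequalities, valid for self-adjoint $M,N\in\calO_V$ (see,
e.g., \cite{Ca}): the Gibbs inequality
$S_V(\omega)+\omega(M)\le\log\tr(e^M)$, and the Golden--Thompson inequality
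$\tr(e^{M+N})\le\tr(e^Me^N)$. The first, with $M=Q-H_V$, followed by the
second gives
\begin{equation}\label{entropy}
\omega(Q)\le\delta_V(\omega)+\log\omega_V(e^Q)\qquad(Q=Q^*\in\calO_V).
\end{equation}

\section{Moment generating function}

For $\omega\in\Omega_I^{(\Phi)}$ we consider the limit
\begin{equation}\label{mgf}
f^{(\Psi,\Phi)}(\alpha)
=\lim_\ltoi\frac1{|\Lambda|}\log\omega(e^{\alpha K_\Lambda})
\end{equation}
under any of three hypotheses.
\begin{itemize}
\item[\bf H1:] {\bf High temperature.} For some $\lambda>0$ we have
$\Phi,\Psi\in\calB_\lambda$ and $\|\Phi\|_\lambda\le\lambda e^\lambda$.
\item[\bf H2:] {\bf High temperature, arbitrary field.} We have
$\Phi=\Phi'+\Phi''$, where $\Phi'$ and $\Psi$ satisfy {\bf H1}, $\Phi''$ is
one-site, and $[H'_V,H''_V]=0$ for all finite $V$.
\item[\bf H3:] {\bf Dimension one.} We have $d=1$, and $\Phi$, $\Psi$ are of
finite range.
\end{itemize}

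\begin{theorem}\label{main}
Let $\omega\in\Omega_I^{(\Phi)}$.
\begin{enumerate}
\item {\bf (High temperature)} Under {\bf H1} or {\bf H2}, the limit
\eqref{mgf} exists and is finite for all real $\alpha$ with
$|\alpha|\,\|\Psi\|_\lambda\le\lambda e^\lambda$. If $\Psi$ is one-site, this
holds for all $\alpha\in\bR$.
\item {\bf (Dimension one)} Under {\bf H3}, the limit exists and is finite for
all $\alpha\in\bR$.
\end{enumerate}
On these intervals $f^{(\Psi,\Phi)}$ is convex, is Lipschitz with constant
$\|\Psi\|_0$, and satisfies
\begin{equation}\label{formula}
f^{(\Psi,\Phi)}(\alpha)=\lim_\ltoi\frac1{|\Lambda|}\log
\frac{\tr(e^{\alpha K_\Lambda}e^{-H_\Lambda})}{\tr(e^{-H_\Lambda})}.
\end{equation}
\end{theorem}

\begin{remark}\label{constants}
This is Theorem~3.2 of \cite{LRB} (we refer to the arXiv text), except that
there $\|\Phi\|_\lambda$, $\|\Phi'\|_\lambda$ and $|\alpha|\,\|\Psi\|_\lambda$
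are required to be less than $4/\lambda$. That requirement can always be met
by decreasing $\lambda$. It comes from quoting Ruelle's strip of analyticity
with half-width $2/(\lambda\|\Phi\|_\lambda)$. In the present normalization
Ruelle's estimate gives $\lambda e^\lambda/(2\|\Phi\|_\lambda)$ (see
\cite[Section~2.1]{JPT}), which leads to our conditions with strict
inequalities. If $\lambda^2e^\lambda\ge4$, that is,
$\lambda\ge1.134\ldots$, Theorem~\ref{main} contains the printed statement.
For every other $\lambda>0$ the printed statement is false, as shown in
Section~\ref{sharp}.
\end{remark}

The hypotheses enter the proof only through the following property.

\begin{definition}
An interaction $\Phi$ \emph{decouples} if there are numbers $\gamma(\Lambda)$,
depending only on the side of the cube $\Lambda$, such that
$\gamma(\Lambda)/|\Lambda|\to0$ as $\ltoi$ and, for every finite
$V\supset\Lambda$,
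\begin{equation}\label{dec}
e^{-\gamma(\Lambda)}\,e^{-H_\Lambda-H_{V\setminus\Lambda}}
\;\le\;e^{-H_V}\;\le\;
e^{\gamma(\Lambda)}\,e^{-H_\Lambda-H_{V\setminus\Lambda}}.
\end{equation}
\end{definition}

Sections~\ref{secmatrix} and~\ref{secdec} show that $\Phi$ and $-\alpha\Psi$
decouple. Section~\ref{secsub} deduces first that the limit in
\eqref{formula} exists, and then that it equals \eqref{mgf}.

\subsection{A matrix inequality}\label{secmatrix}

Fix a cube $\Lambda$ and a finite set $V\supset\Lambda$. Call a set \emph{cut}
if it meets both $\Lambda$ and $\Lambda^c$. For $X,Y\subset V$, write
$Y\sim X$ if $Y$ meets $X$ or $Y$ is cut.

\begin{lemma}\label{matrix}
Let $b\ge0$, and let $\ell$ be a nondecreasing real function on the subsets of
$V$ with $\ell(\emptyset)=0$. Suppose that
\begin{equation}\label{lyap}
\sum_{Y\sim X}\|\phi_Y\|\,e^{\ell(X\cup Y)-\ell(X)}\le\ell(X)+b
\qquad\text{for all }X\subset V.
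\end{equation}
Then \eqref{dec} holds with $\gamma(\Lambda)=2b$.
\end{lemma}

\begin{proof}
Let $G,G'$ be $H_V$ and $H_\Lambda+H_{V\setminus\Lambda}$, in either order.
For $0\le s\le1$ put $T_s(A)=e^{-sG/2}Ae^{sG'/2}$, and let $m_s(X)$ be the
norm of the linear map $T_s:\calO_X\to\calO_V$. For $A\in\calO_X$,
\[
\frac{d}{ds}T_s(A)=\frac12T_s(AG'-GA)=\frac12\sum_{Y\sim X}T_s(A_Y).
\]
Here $A_Y$ is $A\phi_Y$ or $-\phi_YA$ if $Y$ is cut. Otherwise
$A_Y=[A,\phi_Y]$, which vanishes unless $Y$ meets $X$. In each case
$A_Y\in\calO_{X\cup Y}$ and $\|A_Y\|\le2\|\phi_Y\|\,\|A\|$. Hence
\[
m_s(X)\le1+\int_0^s\sum_{Y\sim X}\|\phi_Y\|\,m_t(X\cup Y)\,dt.
\]
The function $w_s(X)=e^{s(\ell(X)+b)}$ satisfies the reverse inequality.
Indeed $w_0=1$ and, for $0\le t\le1$, monotonicity of $\ell$ and \eqref{lyap}
give
\[
\sum_{Y\sim X}\|\phi_Y\|\,w_t(X\cup Y)\le(\ell(X)+b)\,w_t(X)
=\frac{d}{dt}w_t(X).
\]
Therefore the continuous function $u(s)=\max_X\,(m_s(X)-w_s(X))^+$ obeys
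$u(s)\le C\int_0^su(t)\,dt$, with $C=\sum_{Y\subset V}\|\phi_Y\|$. By
Gronwall's lemma, $u=0$.

Taking $X=\emptyset$ and $s=1$, we find that $E=e^{-G/2}e^{G'/2}$ has norm at
most $e^b$. So $e^{G'/2}e^{-G}e^{G'/2}=E^*E\le e^{2b}\one$, that is,
$e^{-G}\le e^{2b}e^{-G'}$. The two orders of $G,G'$ give the two halves of
\eqref{dec}.
\end{proof}

\subsection{Decoupling estimates}\label{secdec}

At high temperature we measure a set by its cardinality. In dimension one we
measure it by how far it reaches from the ends of $\Lambda$.

\begin{prop}\label{decouples}
The interaction $\Phi$ decouples in each of these cases:
\begin{enumerate}
\item $\|\Phi\|_\lambda\le\lambda e^\lambda$ for some $\lambda>0$;
\item $d=1$ and $\Phi$ has finite range;
\item $\Phi=\Phi'+\Phi''$, where $\Phi'$ decouples, $\Phi''$ is one-site, and
$[H'_V,H''_V]=0$ for all finite $V$. In particular, one-site interactions
decouple.
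\end{enumerate}
\end{prop}

\begin{proof}
1. Take $\ell(X)=\lambda|X|$. If $Y$ meets $X$, then
$|X\cup Y|-|X|\le|Y|-1$. These $Y$ therefore contribute at most
$|X|\,e^{-\lambda}\|\Phi\|_\lambda\le\ell(X)$ to the sum in \eqref{lyap}. The
cut sets contribute at most
\[
b=\sum_{Y\text{ cut}}\|\phi_Y\|\,e^{\lambda|Y|}
\le\sum_{Y\ni0}\|\phi_Y\|\,e^{\lambda|Y|}\,
\bigl|\{x\in\Lambda:Y+x\not\subset\Lambda\}\bigr|,
\]
where $Y$ now runs over finite subsets of $\bZ^d$. Lemma~\ref{matrix} applies,
and $b/|\Lambda|\to0$ by dominated convergence.

\smallskip
2. Let $R$ be the range and $J=\|\Phi\|_0$. For an integer $r\ge0$, let $N_r$
be the set of sites within distance $r$ of an endpoint of $\Lambda$. Then
$|N_r|\le4r+2$ and $|N_{r+R}\setminus N_r|\le4R$. Take $\ell(X)=4Jr$, where
$r\ge0$ is least with $X\subset N_r$.

If $Y\sim X$ and $\phi_Y\ne0$, then $Y\subset N_{r+R}$. The sets
$Y\subset N_r$ do not increase $\ell$, so they contribute at most
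$J|N_r|\le\ell(X)+2J$ to the sum in \eqref{lyap}. The others meet
$N_{r+R}\setminus N_r$ and increase $\ell$ by at most $4JR$.
Lemma~\ref{matrix} thus applies with the constant $b=2J+4JR\,e^{4JR}$.

\smallskip
3. The operator $H''_V=H''_\Lambda+H''_{V\setminus\Lambda}$ commutes with
$H'_V$, $H'_\Lambda$ and $H'_{V\setminus\Lambda}$. Multiplying \eqref{dec} for
$\Phi'$ by $e^{-H''_V/2}$ on the left and on the right gives \eqref{dec} for
$\Phi$.
\end{proof}

\subsection{Subadditivity}\label{secsub}

We use repeatedly that, for positive $A$ and $B$, $\tr(AB)$ is monotone in
each factor.

\begin{theorem}\label{exists}
If $\Phi$ and $-\alpha\Psi$ decouple, then
$|\Lambda|^{-1}\log\tr(e^{\alpha K_\Lambda}e^{-H_\Lambda})$ has a finite limit
as $\ltoi$.
\end{theorem}

\begin{proof}
Put $g(V)=\log\tr(e^{\alpha K_V}e^{-H_V})$, so that $|g(V)|\le C|V|$ with
$C=\|\Phi\|_0+|\alpha|\,\|\Psi\|_0$. Let $\gamma$ be the sum of the decoupling
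constants of the two interactions. Applying \eqref{dec} to both exponentials,
and then \eqref{local}, gives
\[
|g(V)-g(\Delta)-g(V\setminus\Delta)|\le\gamma(\Delta)
\]
for every cube $\Delta\subset V$. Fix $\Delta$, of side $a$. A cube $\Lambda$
of side $L$ contains $n=\lfloor L/a\rfloor^d$ disjoint translates of $\Delta$.
Removing them one at a time, we obtain
\[
|g(\Lambda)-n\,g(\Delta)|\le n\,\gamma(\Delta)+C\,(|\Lambda|-n|\Delta|).
\]
Since $n/|\Lambda|\to1/|\Delta|$, the upper and lower limits of
$g(\Lambda)/|\Lambda|$ are both within $\gamma(\Delta)/|\Delta|$ of
$g(\Delta)/|\Delta|$. Letting $a\to\infty$ shows that they coincide.
\end{proof}

The second step is the weak Gibbs property (compare
\cite[Theorem~2.11]{JPT}).

\begin{theorem}\label{compare}
Suppose that $\Phi$ decouples and $\omega\in\Omega_I^{(\Phi)}$. For every cube
$\Lambda$ and every positive $A\in\calO_\Lambda$,
\[
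e^{-2\gamma(\Lambda)}\omega_\Lambda(A)\le\omega(A)\le
e^{2\gamma(\Lambda)}\omega_\Lambda(A).
\]
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(\Lambda)$ and let $V\supset\Lambda$ be a cube. If
$D\in\calO_\Lambda$ and $B\in\calO_{V\setminus\Lambda}$ are positive, so is
$DB$. By \eqref{dec} and \eqref{local}, $\tr(DBe^{-H_V})$ is within a factor
$e^\gamma$ of $\tr(De^{-H_\Lambda})\tr(Be^{-H_{V\setminus\Lambda}})$.
Comparison with the case $D=\one$ yields
\begin{equation}\label{cond}
e^{-2\gamma}\omega_\Lambda(D)\,\omega_V(B)\le\omega_V(DB)\le
e^{2\gamma}\omega_\Lambda(D)\,\omega_V(B).
\end{equation}
Let $t\ne0$ be real, let $\pm$ be its sign, and put
$q=e^{\pm2\gamma}\omega_\Lambda(e^{tA}-\one)$. With $D=\pm(e^{tA}-\one)\ge0$,
\eqref{cond} gives
\begin{equation}\label{peel}
\omega_V(e^{tA}B)\le(1+q)\,\omega_V(B)\le e^q\,\omega_V(B).
\end{equation}
The same bound holds, with the same $q$, when $\Lambda$ and $A$ are translated
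within $V$.

Pack $V$ with $n$ disjoint translates of $\Lambda$, so that
$n/|V|\to1/|\Lambda|$ as $V\nearrow\bZ^d$. Let $A_1,\dots,A_n$ be the
corresponding translates of $A$, and set $Q=t\sum_jA_j$. The $A_j$ commute, so
$n$ applications of \eqref{peel} give $\omega_V(e^Q)\le e^{nq}$. By the
translation invariance of $\omega$ and \eqref{entropy},
\[
n\,t\,\omega(A)=\omega(Q)\le\delta_V(\omega)+nq.
\]
Divide by $n$ and let $V\nearrow\bZ^d$. By \eqref{equil},
\[
t\,\omega(A)\le e^{\pm2\gamma}\omega_\Lambda(e^{tA}-\one).
\]
Now divide by $t$. The limit $t\downarrow0$ gives the upper bound, and the
limit $t\uparrow0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In every case listed, $\Phi$ and $-\alpha\Psi$ decouple by
Proposition~\ref{decouples}. Theorem~\ref{exists}, applied at $\alpha$ and at
$0$, shows that the limit in \eqref{formula} exists and is finite.
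Theorem~\ref{compare} with $A=e^{\alpha K_\Lambda}$ gives
\[
\bigl|\log\omega(e^{\alpha K_\Lambda})
-\log\omega_\Lambda(e^{\alpha K_\Lambda})\bigr|
\le2\gamma(\Lambda)=o(|\Lambda|),
\]
so the limit \eqref{mgf} exists and has the same value.

Finally, $\omega(e^{\alpha K_\Lambda})=\int e^{\alpha x}d\nu(x)$ for a
probability measure $\nu$ on the spectrum of $K_\Lambda$. The first two
derivatives in $\alpha$ of its logarithm are the mean and the variance of the
probability measure proportional to $e^{\alpha x}d\nu(x)$. The mean is at most
$|\Lambda|\,\|\Psi\|_0$ in absolute value, and the variance is nonnegative.
The Lipschitz bound and convexity follow on dividing by $|\Lambda|$ and taking
the limit.
\end{proof}

\subsection{The high-temperature threshold}\label{sharp}

This subsection is not needed for the proof above. It justifies
Remark~\ref{constants}. In the example, a boundary term reverses all the spins
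at a cost that is only exponential in the volume. The same mechanism, detected
through the positivity of matrix elements, underlies Pettinari's
counterexample to the weak Gibbs property \cite{Pe}, which builds on
\cite{Bo}. It is easy to realize here because $\calB_\lambda$ allows terms
involving arbitrarily many sites.

\begin{prop}\label{example}
Let $\lambda,a,h>0$ satisfy $e^{-2a}+e^{-2h}<e^{-2\lambda}$. On the spin-$1/2$
chain there are a one-site interaction $\Phi$ with
$\|\Phi\|_\lambda=he^\lambda$, and interactions $\Psi$ with
$\|\Psi\|_\lambda$ arbitrarily close to $ae^\lambda$, for which
$|\Lambda|^{-1}\log\tr(e^{K_\Lambda}e^{-H_\Lambda})$ has no limit.
\end{prop}

\begin{proof}
Choose $\theta>\lambda$ with $e^{-2a}+e^{-2h}<e^{-2\theta}$, and let
$\varepsilon>0$. Denote the Pauli matrices by $\sigma_x^{(j)}$ and put
$F_I=\prod_{x\in I}\sigma_x^{(1)}$. Set $\phi_{\{x\}}=h\sigma^{(3)}_x$ and
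$\psi_{\{x\}}=a\sigma^{(3)}_x$. For each interval $I=[x,x+L-1]$ whose length
belongs to $\mathcal L=\{k!:k\ge2\}$, set
\[
\psi_I=\varepsilon e^{-\theta L}F_I,\qquad
\psi_{I\cup\{x+L\}}=-\varepsilon e^{-\theta L}F_I .
\]
All other terms are zero. Since $\theta>\lambda$, we have
$\|\Psi\|_\lambda=ae^\lambda+O(\varepsilon)$. If $\Lambda$ is an interval of
length $N$ and $I_L$ consists of its last $L$ sites, the terms cancel in pairs
except at the right end:
\[
K_\Lambda=a\sum_{x\in\Lambda}\sigma_x^{(3)}
+\varepsilon\sum_{L\in\mathcal L,\ L\le N}e^{-\theta L}F_{I_L}.
\]
Write $g_N=N^{-1}\log\tr(e^{K_\Lambda}e^{-H_\Lambda})$.

Let $N=k!-1$. The second sum has bounded norm and acts only on the last
$(k-1)!=o(N)$ sites. Factorizing the trace, we find, as $k\to\infty$,
\[
g_N\longrightarrow\log\cosh(a-h)=a+h-\log2+\log(e^{-2a}+e^{-2h}).
\]

Now let $N=k!$. In the $\sigma^{(3)}$ basis the off-diagonal entries of
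$K_\Lambda$ are nonnegative. Discarding the terms with $L<N$ can therefore
only decrease the entries of $e^{K_\Lambda}$, as one sees by adding a large
constant to $K_\Lambda$ and expanding the exponential. What remains acts on
the span of the all-down and all-up vectors as
\[
\begin{pmatrix}-aN&\eta\\ \eta&aN\end{pmatrix},
\qquad\eta=\varepsilon e^{-\theta N}.
\]
With $r=(a^2N^2+\eta^2)^{1/2}$, the first diagonal entry of its exponential is
\[
\cosh r-\frac{aN}r\sinh r\ge\frac{r-aN}{2r}\,e^r\ge\frac{\eta^2}{4r^2}\,e^{aN}.
\]
Keeping only the all-down vector in the trace, where it has weight
$2^{-N}e^{hN}$, we obtain $\liminf_k g_{k!}\ge a+h-\log2-2\theta$. By the
choice of $\theta$, this exceeds the previous limit.
\end{proof}

Every $a>\lambda$ is admissible once $h$ is large, so $\|\Psi\|_\lambda$ can
be taken arbitrarily close to $\lambda e^\lambda$. It follows that neither
threshold in Theorem~\ref{main} can be raised, for any $\lambda>0$.
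\begin{itemize}
\item \emph{The bound on $\alpha$.} The pair $\Phi,\Psi$ satisfies {\bf H2}
with $\Phi'=0$. The product Gibbs state $\omega$ belongs to
$\Omega_I^{(\Phi)}$, and
$\omega(e^{K_\Lambda})
=(\cosh h)^{-|\Lambda|}\tr(e^{K_\Lambda}e^{-H_\Lambda})$.
So the limit \eqref{mgf} does not exist at $\alpha=1$.
\item \emph{The bound on the interaction.} Take $-\Psi$ as the interaction and
$-\Phi$ as a one-site observable. At $\alpha=1$ the numerator in
\eqref{formula} is unchanged, and the pressure $P(-\Psi)$ exists. So the limit
in \eqref{formula} does not exist.
\end{itemize}
In particular, the statement with threshold $4/\lambda$ fails whenever
$4/\lambda>\lambda e^\lambda$. For a concrete instance, take $\lambda=1$,
$a=h=7/5$ and $\varepsilon$ small. Both norms are then less than $4$, and
$f^{(\Psi,\Phi)}(1)$ does not exist.

\end{document}
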